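\documentclass{article}
\usepackage{amsmath,amsfonts,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\ep}{\varepsilon}
\newcommand{\lip}{\operatorname{Lip}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}
\title{An elementary construction of test-spaces\\ with maximum degree $3$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\bf Abstract.} Ostrovskii proved that to every sequence
$\{X_m\}$ of finite-dimensional Banach spaces one can attach finite
connected unweighted graphs $\{H_n\}$ of maximum degree $3$, so that a
Banach space contains the $X_m$ uniformly isomorphically exactly when it
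contains the $H_n$ with uniformly bounded distortions. We give a short
self-contained proof. One implication comes from an explicit formula, the
other from averaging over a finite set. No differentiation theorem,
ultrapower, duality argument or Lipschitz extension theorem is used.
\medskip

\noindent{\bf 2020 Mathematics Subject Classification:} Primary: 46B07;
Secondary: 05C12, 46B85

\section{Introduction}

Many classes of Banach spaces which are defined in linear terms can be
recognized by the finite metric spaces that their members contain. To make
this precise, recall that the {\it distortion} of an injective map $f$
between metric spaces is $\lip(f)\lip(f^{-1})$. A family of maps is {\it
uniformly bilipschitz} if the distortions have a common bound, and {\it
uniformly isomorphic} if the maps are also linear. All Banach spaces below
are real, and graphs carry their shortest path metrics.

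\begin{definition}[\cite{Ost13}]
A family of metric spaces is a family of {\it test-spaces} for a class
$\mathcal P$ of Banach spaces if the spaces outside $\mathcal P$ are
exactly those which admit uniformly bilipschitz embeddings of the family.
\end{definition}

Binary trees are test-spaces for superreflexivity \cite{Bou86}, Hamming
cubes for nontrivial type \cite{BMW86}, and $\ell_\infty$-grids for
nontrivial cotype \cite{MN08}. The last two families have unbounded
degrees. Answering a question of W.\,B.~Johnson, Ostrovskii \cite{Ost11}
replaced them by graphs of maximum degree $3$. He then considered the
general question.

\begin{problem}\label{P:main}
Suppose that $\mathcal P$ has a sequence of finite-dimensional Banach
spaces as test-spaces. Does it also have test-spaces which are finite
unweighted graphs of bounded degree?
\end{problem}

The positive answer, Theorem \ref{T:main} below, is the main result of
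\cite{Ost13}. The proof there keeps the edges of a graph apart by a long
volume computation. The simplest proof known to us is Ostrovskii's second
one \cite[Section 2]{Ost14}, which avoids this computation. It has four
parts.

\begin{itemize}
\item[{\bf (i)}] Nets in balls of $X_m$ are made into graphs, and the graph
metric is compared with the norm.
\item[{\bf (ii)}] Subdivisions of these graphs are embedded by bending each
edge in its own direction, taken from an Auerbach basis of a quotient
space.
\item[{\bf (iii)}] Vertices are split into paths to reduce the degree, and
a second embedding is built from the first. Its distortion is estimated by
comparing shortest paths in the two graphs.
\item[{\bf (iv)}] Embeddings of nets are turned into linear embeddings by
quoting the discretization theorem.
\end{itemize}

The theorem quoted in {\bf (iv)} is the deepest ingredient. It goes back to
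Ribe \cite{Rib76}. The proof of Heinrich and Mankiewicz \cite{HM82},
followed in \cite{Ost13}, needs ultrapowers, weak$^*$ differentiability and
local reflexivity. Bourgain's quantitative proof \cite{Bou87}, as presented
in \cite{GNS12}, needs an almost extension theorem and estimates for the
Poisson semigroup.

The aim of this note is to solve Problem \ref{P:main} with less. We start
from the complete graph on an arbitrary finite metric space, which makes
{\bf (i)} unnecessary. Parts {\bf (ii)} and {\bf (iii)} are replaced by the
single formula \eqref{E:F}, for which Riesz's lemma suffices. Since any
finite metric space is allowed, we can use pieces of a lattice instead of
nets, and for a lattice we prove {\bf (iv)} in about a page from the
triangle inequality. We also prove the case of bounded dimensions, which is
left to the reader in \cite{Ost13,Ost14}.

\begin{remark}
Several ideas are borrowed. Graphs made of long and short paths, with a
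height function on the short paths, come from \cite{Ost13}. Bending into
new dimensions comes from \cite{Ost14}; for weighted graphs in Hilbert
space see \cite[Lemma 5.14]{EMN25}. A degree reduction of the complete
graph on a metric space is used for another purpose in \cite{JT26}.
Averaging increments to obtain a linear map goes back to Ribe. Section
\ref{S:lattice} is a discrete form of Bourgain's idea that smoothing cannot
keep decreasing the norms of directional derivatives, see \cite[Section
2]{GNS12}. We shorten that argument by using an extremal choice in place of
a sequence of scales, and an average for which the error terms telescope.
\end{remark}

\begin{remark}
The longer arguments have by-products which we do not recover, and which
are not part of Theorem \ref{T:main}: Bourgain's bound on the mesh of the
net, and the embedding of subdivided net graphs into $X_m$ itself in
\cite{Ost13}.
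\end{remark}

\section{Subsets of a lattice as test-spaces}\label{S:lattice}

We begin with the form of Ribe's theorem that we need. We write
$e_1,\dots,e_k$ for the unit vector basis of $\R^k$ and $\|\cdot\|_1$ for
the $\ell_1$-norm, and we put $\Delta_vg(x)=g(x+v)-g(x)$.

\begin{theorem}\label{T:lattice}
Let $X=(\R^k,\|\cdot\|)$ and $Y$ be Banach spaces. If every finite subset
of $\Z^k\subset X$ embeds into $Y$ with distortion $\le D$, then for each
$D'>D$ the space $X$ embeds linearly into $Y$ with distortion $\le D'$.
\end{theorem}

Averaging an embedding over many translations makes it almost affine near
each point, but may shorten its increments. We therefore average a map
whose increments are already almost as short as possible.

\begin{proof}
Let $0<\ep<1$. Choose a finite set $V\subset\Z^k\setminus\{0\}$ containing
$e_1,\dots,e_k$ such that the vectors $v/\|v\|$, $v\in V$, are $\ep$-dense
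in the unit sphere of $X$. It is enough to find a linear map $T:X\to Y$
with
\begin{equation}\label{E:goal}
(1-\ep)\|v\|\le\|Tv\|\le(D+\ep)\|v\|\qquad(v\in V).
\end{equation}
Indeed, then $\|T\|\le D+\ep+\ep\|T\|$, and $\|Tx\|\ge1-\ep-\ep\|T\|$ for
all unit vectors $x$. So the distortion of $T$ is at most $D'$ if $\ep$ is
small. Put
\[
\delta=\frac\ep3\min_{v\in V}\|v\|,\qquad L=\max_{v\in V}\|v\|_1,\qquad
K=2DL^2\max_i\|e_i\|.
\]

\noindent{\bf The extremal choice.} Call a map $g:\Z^k\to Y$ {\it
$(b,c)$-good on a set $S\subset\Z^k$} if for all $x,y\in S$
\begin{gather}
\|x-y\|-c\le\|g(x)-g(y)\|\le D\|x-y\|,\label{E:good1}\\
\sum_{v\in V}\|\Delta_vg(x)\|\le b.\label{E:good2}
\end{gather}
Call $b\in\R$ {\it admissible} if there is $c\ge0$ such that for every
finite $S$ some map is $(b,c)$-good on $S$. The number $D\sum_{v\in
V}\|v\|$ is admissible with $c=0$: embed $S\cup(S+V)$, rescale, and extend
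by zero. Negative numbers are not admissible. Hence we can fix an
admissible $b$, with its constant $c$, such that $b-\delta$ is not
admissible.
\medskip

\noindent{\bf Averaging.} Fix an integer $n\ge\max\{c,K\}/\delta$. Let
$z=\sum_{v\in V}t_vv$, where the $t_v$ are independent and uniformly
distributed on $\{0,\dots,n-1\}$, and put $c'=c+2D\,\E\|z\|$. Since
$b-\delta$ is not admissible, there is a finite set $S$ on which no map is
$(b-\delta,c')$-good. Take $g$ which is $(b,c)$-good on the set of lattice
points within $\ell_1$-distance $(n+2)\sum_{v\in V}\|v\|_1$ of $S$. This
finite set contains all points at which $g$ is evaluated in the estimates
below. Define
\[
h(x)=\E\,g(x+z).
\]
On $S$ the map $h$ is $D$-Lipschitz and differs from $g$ by at most
$D\,\E\|z\|$, so it satisfies \eqref{E:good1} with $c'$ in place of $c$. By
the choice of $S$ there is a point $x\in S$, fixed from now on, with
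\begin{equation}\label{E:point}
\sum_{v\in V}\|\Delta_vh(x)\|>b-\delta.
\end{equation}

\noindent{\bf The increments of $h$ at $x$ are long.} Let
$m_v=\E\|\Delta_vg(x+z)\|$. The numbers $m_v-\|\Delta_vh(x)\|$ are
nonnegative by the triangle inequality. By \eqref{E:good2} and
\eqref{E:point} their sum is less than $\delta$, so each of them is less
than $\delta$. On the other hand, $y=x+z-t_vv$ is independent of $t_v$.
Averaging over $t_v$ first and using \eqref{E:good1}, we get
\[
m_v=\frac1n\,\E\sum_{t=0}^{n-1}\|\Delta_vg(y+tv)\|
\ge\frac1n\,\E\|g(y+nv)-g(y)\|\ge\|v\|-\frac cn .
\]
Since $c/n\le\delta$ and $m_v\le D\|v\|$, it follows that
\begin{equation}\label{E:long}
\|v\|-2\delta\le\|\Delta_vh(x)\|\le D\|v\|\qquad(v\in V).
\end{equation}

\noindent{\bf The increments of $h$ at $x$ are almost linear.} Define a
linear map $T$ by $Te_i=\Delta_{e_i}h(x)$. Let $p\in\Z^k$ satisfy
$\|p-x\|_1\le L$. With $y=p+z-t_{e_j}e_j$, the average over $t_{e_j}$
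telescopes again:
\[
\|\Delta_{e_j}\Delta_{e_i}h(p)\|
=\frac1n\bigl\|\E\bigl[\Delta_{e_i}g(y+ne_j)-\Delta_{e_i}g(y)\bigr]\bigr\|
\le\frac{2D\|e_i\|}n .
\]
Summing along a shortest lattice path from $x$ to $p$ gives
$\|\Delta_{e_i}h(p)-Te_i\|\le2DL\|e_i\|/n$. For $v\in V$, a shortest
lattice path from $x$ to $x+v$ expresses $\Delta_vh(x)-Tv$ as a sum of at
most $L$ such terms $\pm(\Delta_{e_i}h(p)-Te_i)$. Thus
\[
\|\Delta_vh(x)-Tv\|\le K/n\le\delta .
\]
Together with \eqref{E:long} and $3\delta\le\ep\|v\|$, this gives
\eqref{E:goal}.
\end{proof}

\section{Test-spaces with maximum degree $3$}

\begin{theorem}[Ostrovskii \cite{Ost13}]\label{T:main}
Given finite-dimensional Banach spaces $\{X_m\}_{m=1}^\infty$, one can find
finite connected unweighted graphs $\{H_n\}_{n=1}^\infty$ of maximum degree
$3$ for which the following statements are equivalent for every Banach
space $Y$.
\begin{itemize}
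\item[{\bf (A)}] The spaces $X_m$ have uniformly isomorphic embeddings into
$Y$.
\item[{\bf (B)}] The graphs $H_n$ have uniformly bilipschitz embeddings
into $Y$.
\item[{\bf (C)}] The spaces $X_m$ have uniformly bilipschitz embeddings
into $Y$.
\end{itemize}
\end{theorem}

\begin{remark}
Zero spaces play no role, and we assume that $X_m\ne\{0\}$ for all $m$. (If
all $X_m$ are zero, take one-vertex graphs and read the degree condition as
an upper bound.)
\end{remark}

The graphs are supplied by the next lemma, which is proved in Section
\ref{S:proof}.

\begin{lemma}\label{L:graph}
For every finite metric space $A$ with at least three points there is a
finite connected unweighted graph $H(A)$ of maximum degree $3$ with the
following properties.
\begin{itemize}
\item[{\bf (a)}] $A$ embeds into $H(A)$ with distortion $\le4/3$.
\item[{\bf (b)}] If $A$ embeds with distortion $\le D$ into an
infinite-dimensional Banach space $Y$, then $H(A)$ embeds into $Y$ with
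distortion $\le34D$.
\end{itemize}
\end{lemma}

\begin{proof}[Proof of Theorem \ref{T:main}, assuming Lemma \ref{L:graph}]
Conditions {\bf (A)} and {\bf (C)} are equivalent by Theorem
\ref{T:lattice}. It remains to find graphs for which {\bf (A)} and {\bf
(B)} are equivalent.
\medskip

\noindent{\bf Case 1: $\sup_m\dim X_m=\infty$.} Choose a basis in each
$X_m$, and let $A_{m,N}\subset X_m$ consist of the vectors with all
coordinates in $\{-N,\dots,N\}$. Let $\{H_n\}$ be an enumeration of the
graphs $H(A_{m,N})$, $m,N\ge1$. If {\bf (A)} holds, then $Y$ is
infinite-dimensional, and Lemma \ref{L:graph}{\bf (b)} gives {\bf (B)}.
Conversely, suppose that all $H_n$ embed into $Y$ with distortion $\le D$.
By Lemma \ref{L:graph}{\bf (a)}, all $A_{m,N}$ embed with distortion
$\le4D/3$. By Theorem \ref{T:lattice}, all $X_m$ embed linearly with
distortion $\le2D$.
\medskip

\noindent{\bf Case 2: $k=\max_m\dim X_m<\infty$.} Normed spaces of a given
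finite dimension are uniformly isomorphic, so {\bf (A)} says just that
$\dim Y\ge k$. Let $H_n$ have the vertex set
$\{-n,\dots,n\}^k\times\{0,\dots,2k\}$ and the edges
\[
(x,i)\sim(x,i+1)\quad(0\le i<2k),\qquad
(x,i)\sim(x+e_i,k+i)\quad(1\le i\le k),
\]
whenever both ends are vertices. Each vertex meets at most one edge of the
second kind, and the maximum degree is $3$. For distinct vertices $(x,i)$
and $(y,j)$ put $s=\max\{1,\|x-y\|_1\}$. One edge changes $x$ by at most
one lattice step, any lattice step can be made with at most $2k+1$ edges,
and at most $2k$ further edges adjust the second entry. So the graph
distance lies between $s$ and $(4k+1)s$.

The map $(x,i)\mapsto x+\frac i{4k}e_1$ sends these two vertices to points
whose $\ell_1$-distance lies between $s/(4k)$ and $3s/2$. Hence the $H_n$
embed uniformly into $\ell_1^k$, and {\bf (A)} implies {\bf (B)}.
Conversely, $x\mapsto(x,0)$ embeds $\{-n,\dots,n\}^k\subset\ell_1^k$ into
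$H_n$ with distortion $\le4k+1$. So {\bf (B)} and Theorem \ref{T:lattice}
give $\dim Y\ge k$.
\end{proof}

\section{Proof of Lemma \ref{L:graph}}\label{S:proof}

\begin{proof}
Let $A=\{a_1,\dots,a_n\}$, and let $\rho_{ij}$ be the distance between
$a_i$ and $a_j$. After rescaling, $\rho_{ij}\ge6n$ whenever $i\ne j$.
\medskip

\noindent{\bf The graph.} For each pair $i\le j$ take a path of length
$\lceil\rho_{ij}\rceil$ and name its ends $(i,j)$ and $(j,i)$. For $i=j$
this is a single vertex. These paths are disjoint. We call all of them {\it
long paths}, and denote by $B=\{1,\dots,n\}^2$ the set of their ends. To
obtain $H=H(A)$, add the {\it short edges} $(i,j)\sim(i,j+1)$ for $j<n$.
The graph $H$ is connected and has maximum degree $3$. Its metric $d$
satisfies
\begin{equation}\label{E:ends}
\rho_{ik}\le d\bigl((i,j),(k,l)\bigr)\le\rho_{ik}+2n.
\end{equation}
For the upper bound, follow the route $(i,j)\to(i,k)\to(k,i)\to(k,l)$,
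whose length is at most $\lceil\rho_{ik}\rceil+2(n-1)$. For the lower
bound, note that a shortest route consists of short edges and entire long
paths. A short edge keeps the first index, and a long path which changes it
from $p$ to $q$ has length at least $\rho_{pq}$. Now use the triangle
inequality in $A$. By \eqref{E:ends}, the map $a_i\mapsto(i,i)$ has
distortion $\le4/3$, which proves {\bf (a)}.
\medskip

\noindent{\bf A straight drawing.} To prove {\bf (b)}, take $y_i\in Y$ with
$\rho_{ij}\le\|y_i-y_j\|\le D\rho_{ij}$, and any unit vector $u\in Y$. Put
\[
f(i,j)=y_i+(i+j)u,
\]
and extend $f$ to each long path by linear interpolation. Each step along
the long path from $(i,j)$ to $(j,i)$, $i\ne j$, adds the same vector
$(y_j-y_i)/\lceil\rho_{ij}\rceil$, whose norm lies between $1/2$ and $D$. A
short edge adds $\pm u$. So $f$ is $D$-Lipschitz. Moreover,
\begin{equation}\label{E:f}
d(x,y)\le2\|f(x)-f(y)\|\quad
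\text{if $x,y$ lie on one long path, or if $x,y\in B$.}
\end{equation}
The first case is clear from the description of the steps. In the second,
let $x=(i,j)$ and $y=(k,l)$. If $i=k$, then
$d(x,y)\le|j-l|=\|f(x)-f(y)\|$. If $i\ne k$, then by $\rho_{ik}\ge6n$ and
\eqref{E:ends},
\[
2\|f(x)-f(y)\|\ge2(\rho_{ik}-2n)\ge\rho_{ik}+2n\ge d(x,y).
\]

\noindent{\bf Bending.} List the long paths as $P_1,\dots,P_N$; they
partition the vertex set. Let $E_0$ be the linear span of $f(H)$. Choose
successively unit vectors $w_p\in Y$ at distance $1$ from $E_{p-1}$, and
put $E_p=E_{p-1}+\R w_p$. (This is Riesz's lemma: take a vector outside the
finite-dimensional space $E_{p-1}$, subtract a nearest point of $E_{p-1}$,
and normalize.) With $\tau(x)=d(x,B)$, define
\begin{equation}\label{E:F}
F(x)=f(x)+D\,\tau(x)\,w_p\qquad(x\in P_p).
\end{equation}
Then $F=f$ on $B$, and $F$ changes by at most $2D$ along each edge, so
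$\lip(F)\le2D$. Let $x\in P_p$, $y\in P_q$ with $p\ge q$, and let
$r=\|F(x)-F(y)\|$. We finish the proof by showing that $d(x,y)\le17r$.

If $p=q$, the distance from $F(x)-F(y)$ to $E_{p-1}$ is
$D|\tau(x)-\tau(y)|$, so this number is at most $r$. Hence
$\|f(x)-f(y)\|\le2r$, and \eqref{E:f} gives $d(x,y)\le4r$.

If $p>q$, write
\[
F(x)-F(y)=D\tau(x)w_p+\bigl[f(x)-f(y)-D\tau(y)w_q\bigr].
\]
The vector in brackets lies in $E_{p-1}$, so $D\tau(x)\le r$. That vector
therefore has norm at most $2r$, and its distance to $E_{q-1}$ is
$D\tau(y)$. Thus $D(\tau(x)+\tau(y))\le3r$. Let $x',y'$ be points of $B$
nearest to $x,y$, respectively. Then
\[
\|f(x')-f(y')\|=\|F(x')-F(y')\|\le r+2D\bigl(\tau(x)+\tau(y)\bigr)\le7r,
\]
and by \eqref{E:f} and $D\ge1$,
\[
d(x,y)\le\tau(x)+\tau(y)+d(x',y')\le3r+14r=17r.\qedhere
\]
\end{proof}

\end{document}
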